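\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
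\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Quasi-two-dimensional dipolar Gross--Pitaevskii equation]{Large-data energy space theory for the quasi-two-dimensional dipolar Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger equations on $\R^2$ with the nonlinearity $\beta|u|^2u+(p(D)|u|^2)u$, where $p$ is real, even and homogeneous of degree one. The main example is the Gross--Pitaevskii equation of a thin dipolar condensate, for which Bao, Ben Abdallah and Cai constructed finite-energy weak solutions in 2012 and left their uniqueness open. We prove two results. The first is unconditional well-posedness in the energy space, for data of any size and every smooth nonnegative trap of at most quadratic growth. The second concerns the equation without a trap: in the stable regime every solution scatters, and in the unstable regime there is a dichotomy between scattering and blowup below a variational threshold. The derivative lost in the nonlinearity is recovered from a bilinear estimate for the perturbed flow, which we show to hold for every finite-energy weak solution.
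\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper concerns uniqueness and long-time behavior for the equation
\begin{equation}\label{eq:NLS}
i\pl_tu+\Delta u=Wu+\beta|u|^2u+(p(D)|u|^2)u,\qquad u:\R\times\R^2\to\C,
\end{equation}
where $\beta\in\R$. Our standing assumptions on the symbol and on the trap are
\begin{gather}
p\in C^\infty(\R^2\setminus\{0\};\R),\qquad p(\lambda\xi)=|\lambda|p(\xi)\quad(\lambda\in\R\setminus\{0\}),\label{eq:p}\\
W\in C^\infty(\R^2),\qquad W\ge0,\qquad \pl^\alpha W\in L^\infty(\R^2)\quad(|\alpha|\ge2).\label{eq:W}
\end{gather}
The model case is
\begin{equation}\label{eq:dipolar}
p(\xi)=\lambda\,\frac{(n_1\xi_1+n_2\xi_2)^2-n_3^2|\xi|^2}{|\xi|},\qquad\lambda\in\R,\quad n\in\mathbb S^2.
\end{equation}
With this choice, \eqref{eq:NLS} describes a Bose--Einstein condensate of dipoles which are aligned along $n$ and strongly confined to a plane \cite{CRLB}. Up to the normalization of constants, it is the \emph{quasi-2D equation II} of \cite{BBC}. The symbol \eqref{eq:dipolar} is nonnegative exactly when $\lambda=0$, or $\lambda>0$ and $n_3=0$, or $\lambda<0$ and $n_3^2\ge1/2$.

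The energy space $X$ consists of the functions with $\|f\|_X^2:=\|f\|_{H^1}^2+\|\sqrt Wf\|_2^2<\infty$. The energy is
\[
E(f):=A(f)+\|\sqrt Wf\|_2^2+\tfrac12G(f),
\]
where
\[
A(f):=\|\nabla f\|_2^2+\tfrac\beta2\|f\|_4^4,\qquad G(f):=\int|f|^2\,p(D)|f|^2\,dx.
\]
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and put $m_*:=\|Q\|_2^2$. Weinstein's inequality \cite{Weinstein} states that $m_*\|f\|_4^4\le2\|f\|_2^2\|\nabla f\|_2^2$. Consequently,
\begin{equation}\label{eq:coercive}
A(f)\sim_{\beta,m}\|\nabla f\|_2^2\qquad\text{if }\ \|f\|_2^2\le m\ \text{ and }\ \beta m>-m_*.
\end{equation}

By a solution on an interval $I$ we mean any distributional solution in $L^\infty_{\rm loc}(I;X)$; see Definition \ref{def:solution}. The first theorem covers, among other cases,
\begin{itemize}
\item the dipolar equation for all $\beta$, $\lambda$ and $n$;
\item anisotropic harmonic traps, as well as $W=0$.
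\end{itemize}

\begin{theorem}[Unconditional well-posedness]\label{th:WP}
Assume \eqref{eq:p} and \eqref{eq:W}. For each $M_0>0$ there is $T>0$ with the following properties.
\begin{enumerate}[$(i)$]
\item (Existence) If $\|\phi\|_X\le M_0$, then \eqref{eq:NLS} has a solution on $[-T,T]$ with $u(0)=\phi$.
\item (Unconditional uniqueness) Two solutions on an interval $I$ which agree at one time agree on $I$.
\item (Conservation laws) Every solution on $I$ belongs to $C(I;X)$, and $\|u(t)\|_2$ and $E(u(t))$ are constant.
\item (Continuity of the flow) On $\{\|\phi\|_X\le M_0\}$, the map $\phi\mapsto u$ is continuous from $X$ to $C([-T,T];X)$ and Lipschitz from $L^2$ to $C([-T,T];L^2)$.
\item (Global well-posedness) If $p\ge0$ and $\beta\|\phi\|_2^2>-m_*$, the solution is global and bounded in $X$.
\end{enumerate}
\end{theorem}

The second theorem describes the dynamics without a trap. For $m>0$ with $\beta m>-m_*$, set
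\begin{equation}\label{eq:kappa}
\kappa(m):=\sup\Big\{-\frac{3\,G(f)}{4\,A(f)^{3/2}}\ :\ f\in H^1(\R^2),\ 0<\|f\|_2^2\le m\Big\}.
\end{equation}
We have $|G(f)|\ls\|f\|_2\|\nabla f\|_2^3$ by \eqref{eq:GN} below. Hence $0\le\kappa(m)<\infty$, and $\kappa(m)=0$ when $p\ge0$.

\begin{theorem}[Scattering and blowup]\label{th:scattering}
Assume \eqref{eq:p} and $W=0$. Let $\phi\in H^1(\R^2)\setminus\{0\}$ and $m:=\|\phi\|_2^2$. Suppose that $\beta m>-m_*$ and $3\kappa^2E(\phi)<1$, where $\kappa:=\kappa(m)$. Let $u$ be the maximal solution with $u(0)=\phi$.
\begin{enumerate}[$(i)$]
\item (Scattering) If $\kappa^2A(\phi)<1$, then $u$ is global, $u\in L^4(\R\times\R^2)$, and there are $\phi_\pm\in H^1(\R^2)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\phi_\pm\|_{H^1}=0.
\]
\item (Blowup) If $\kappa^2A(\phi)>1$ and $|x|\phi\in L^2$, then the maximal interval of existence is bounded.
\end{enumerate}
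In particular, if $p\ge0$, every solution with $\beta\|\phi\|_2^2>-m_*$ scatters.
\end{theorem}

\begin{remark}
The case $\kappa^2A(\phi)=1$ is excluded by the energy condition; see \eqref{eq:trapping}. If $p\ge0$ and $\beta\ge0$, there is no condition on $\phi\in H^1$.
\end{remark}

\begin{remark}[Optimality of $m_*$]
Suppose $\beta m<-m_*$, and let $\phi$ be the positive multiple of $Q(\delta x)$ with mass $m$. Then $A(\phi)=-c\delta^2$ with $c>0$, and $G(\phi)=O(\delta^3)$. So $E(\phi)<0$ for small $\delta$, whatever $p$ is. This solution cannot scatter in $H^1$, since scattering forces $E(\phi)=\|\nabla\phi_+\|_2^2$.
\end{remark}

\subsection{Comparison with related works}
To our knowledge, the following points are new:
\begin{itemize}
\item uniqueness and energy conservation for finite-energy solutions of the dipolar equation, with or without a trap;
\item large-data scattering for \eqref{eq:NLS} with $p\ne0$.
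\end{itemize}

\subsubsection{Dipolar condensates}
In three dimensions, the dipolar interaction is a Fourier multiplier of order zero. The Cauchy problem was solved by Carles, Markowich and Sparber \cite{CMS}, and scattering below the ground state was proved by Bellazzini and Forcella \cite{BF}. In the planar limit \eqref{eq:dipolar} the multiplier has order one, and Strichartz estimates alone no longer close.

The work closest to ours is that of Bao, Ben Abdallah and Cai \cite[Section 3.2]{BBC}. For traps as in \eqref{eq:W}, and under sign and mass conditions which make the energy coercive, they constructed global weak solutions in $L^\infty_tX$ by compactness. That construction gives only an energy inequality and leaves uniqueness open. Theorem \ref{th:WP} shows that their solutions are unique, strongly continuous, and conserve energy.

\subsubsection{Derivative nonlinearities}
The use of local smoothing for derivative nonlinearities goes back to Kenig, Ponce and Vega \cite{KPV93,KPV98}. It is mentioned in \cite{BBC} as an approach to the equation without a trap. For general cubic quasilinear equations in the plane, local well-posedness holds for nontrapping data in $H^s$ with $s>5/2$ \cite{MMT}, and for small data with $s>3/2$ \cite{IT}. The latter paper also proves small-data scattering. These results allow second-order nonlinear terms. They concern local nonlinearities without a trap, and they do not reach the class $L^\infty_tH^1$.

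On the line, Ozawa and Tsutsumi \cite{OT} showed that the density of a free solution gains half a derivative. Hadama \cite{Hadama} extended their bilinear estimate, by a Dyson expansion, to the flow perturbed by the rough potential $p(D)|u|^2$, and obtained a small-data $L^2(\R)$ theory. We recover the lost derivative by the same mechanism, namely a bilinear estimate for the perturbed flow. Our proof of that estimate uses the interaction identities of Planchon and Vega \cite{PV}, in a frequency-localized form as in \cite{IT}.

\subsubsection{Scattering}
Interaction virial estimates with slowly varying weights were used by Dodson and Murphy \cite{DM}. Arora, Dodson and Murphy \cite{ADM} derived scattering for radial planar solutions from a space-time bound which grows sublinearly in time. We combine these two ideas. The comparison with the mass-critical equation follows Tao, Visan and Zhang \cite{TVZ} and relies on Dodson's theorems \cite{Dodson15,Dodson16}.

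\subsection{Density and difference estimates}
Both main theorems rest on the estimates stated here. The projections $\Pi_N$ and the Strichartz spaces $S$ and $S'$ are defined in Section \ref{subsec:notation}.

\begin{definition}\label{def:controlled}
Let $M\ge1$, $0<\eta\le1$ and $I=[t_0,t_1]$. If $W\not\equiv0$, we require $|I|\le\eta$. A function $u\in C(I;L^2)$ is $(M,\eta)$-controlled if
\[
\|u\|_{L^\infty(I;X)}\le M,\qquad\|u\|_{L^4(I\times\R^2)}\le\eta.
\]
\end{definition}

By Sobolev's inequality, every solution is controlled on sufficiently short intervals.

\begin{theorem}[Density estimate]\label{th:density}
For each $M$ there are $\eta_0,C>0$, independent of $I$, such that every $(M,\eta)$-controlled solution with $\eta\le\eta_0$ satisfies
\[
\|\Pi_Nu\|_S\le CN^{-11/20},\qquad\|\Pi_N|u|^2\|_{L^2(I\times\R^2)}\le CN^{-21/20}.
\]
\end{theorem}

\begin{theorem}[Difference estimate]\label{th:difference}
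For each $M$ there are $\eta_0,C,N_0>0$, independent of $I$, with the following property. Let $u_1,u_2$ be $(M,\eta)$-controlled with $\eta\le\eta_0$, and let $u_1$ solve \eqref{eq:NLS}. Assume that either $u_2$ solves \eqref{eq:NLS} and $\err:=0$, or $u_2$ solves \eqref{eq:NLS} with $p$ replaced by $0$ and $\err:=(p(D)|u_2|^2)u_2$. Then $v:=u_1-u_2$ satisfies
\begin{equation}\label{eq:difference}
\|v\|_S\le C\big(\|v(t_0)\|_2+\|\err\|_{S'}\big).
\end{equation}
If $W=0$ and $\err=0$, then also, for dyadic $N\ge N_0$,
\begin{equation}\label{eq:tail}
\|\one_{|D|\ge N}v\|_{L^\infty_tL^2_x}^2\le C\|\one_{|D|\ge N/2}v(t_0)\|_2^2+C\eta\|v(t_0)\|_2^2.
\end{equation}
\end{theorem}

\subsection{Notation}\label{subsec:notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, and $\CM$ for the Hardy--Littlewood maximal operator in $x$. We put
\[
P:=p(D),\qquad L:=i\pl_t+\Delta-W,\qquad V[u]:=(\beta+P)|u|^2,\qquad F(u):=V[u]u.
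\]
Thus \eqref{eq:NLS} reads $Lu=F(u)$. The potential $V[u]$ is real, and the equation is invariant under $u(t)\mapsto\ov{u(-t)}$.

The letters $N,N'$ denote elements of $\{1,2,4,\dots\}$, and $\om$ ranges over $\{\pm e_1,\pm e_2\}$. Fix real functions $q_\om\in C_c^\infty(\R^2)$ such that $q_{-\om}(\xi)=q_\om(-\xi)$ and
\[
\supp q_\om\subset\{\tfrac12\le|\xi|\le2,\ \om\cdot\xi\ge\tfrac12|\xi|\},\qquad\sum_{j\in\mathbb Z}\sum_\om q_\om(2^{-j}\xi)^2=1\quad(\xi\ne0).
\]
The even function $\varphi(\xi):=1-\sum_{N\ge2}\sum_\om q_\om(\xi/N)^2$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Set
\[
\Pi_{\le N}:=\varphi(D/N),\qquad\Pi_1:=\Pi_{\le1},\qquad\Pi_N:=\sum_\om q_\om(D/N)^2\quad(N\ge2).
\]
We also fix a real even $\wt q\in C_c^\infty(\R^2\setminus\{0\})$ which equals $1$ on $\{1/4\le|\xi|\le4\}$.

Space-time norms are taken over $I\times\R^2$, and
\[
S:=L^\infty_tL^2_x\cap L^{8/3}_tL^8_x,\qquad S':=L^1_tL^2_x+L^{4/3}_{t,x}+L^{8/5}_tL^{8/7}_x.
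\]
By interpolation, $S\subset L^4_{t,x}\cap L^3_tL^6_x$. The norm of a sequence $(w_N)$ in any of these spaces means the norm of $(\sum_N|w_N|^2)^{1/2}$. Implicit constants may depend on $p,\beta,W$ and $M$. They never depend on $I$, $\eta$ or $N$.

\section{Formulation of the problem and proof strategy}

\subsection{Solutions and standard estimates}
Mikhlin's theorem gives $\|Pg\|_r\ls\|\nabla g\|_r$ for $1<r<\infty$. Therefore
\begin{equation}\label{eq:V}
\|V[f]\|_{2r/(r+2)}\ls\|f\|_{H^1}\|f\|_r\quad(2<r<\infty),\qquad\|F(f)\|_{4/3}\ls\|f\|_{H^1}^3.
\end{equation}
Together with the Gagliardo--Nirenberg inequality, it also gives
\begin{equation}\label{eq:GN}
\big\||f|^2P|f|^2\big\|_1\ls\|f\|_8^2\|f\|_4\|\nabla f\|_2\ls\|f\|_2\|\nabla f\|_2^3.
\end{equation}

\begin{definition}[Solution]\label{def:solution}
A solution of \eqref{eq:NLS} on an interval $I$ is a function $u\in L^\infty_{\rm loc}(I;X)$ which satisfies $Lu=F(u)$ in the sense of distributions.
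\end{definition}

By \eqref{eq:V}, a solution has $\pl_tu\in L^\infty_{\rm loc}(I;X^*)$. It is therefore continuous in $L^2$ and weakly continuous in $X$. Pairing the equation with $u$ shows that the mass is conserved.

We use the following known results.
\begin{itemize}
\item \emph{Strichartz estimates} (\cite{Fujiwara}, \cite[Sections 2.3 and 9.2]{Cazenave}). Let $1/a_j+1/b_j=1/2$ and $2\le b_j<\infty$. If $|I|\le1$ or $W=0$, then for $w\in C(I;L^2)$ and $t_*\in I$,
\[
\|w\|_{L^{a_1}_tL^{b_1}_x}\ls\|w(t_*)\|_2+\|Lw\|_{L^{a_2'}_tL^{b_2'}_x}.
\]
\item \emph{Calder\'on's commutator estimate} \cite[Theorem 1]{Calderon}. Away from the origin, the kernel of $P$ is smooth, even and homogeneous of degree $-3$. If $1/r=1/r_1+1/r_2$, $1<r,r_2<\infty$ and $1<r_1\le\infty$, then
\begin{equation}\label{eq:Calderon}
\|[P,b]g\|_r\ls\|\nabla b\|_{r_1}\|g\|_{r_2}.
\end{equation}
\item \emph{Square function estimates}. Let $1<r<\infty$. Then $\|(\CM g_N)\|_r\ls\|(g_N)\|_r$ by \cite{FS}. Moreover, $\|(q(D/N)g)\|_r\ls\|g\|_r$ for $q\in C_c^\infty(\R^2\setminus\{0\})$, by the Littlewood--Paley inequality.
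\end{itemize}

H\"older's inequality and \eqref{eq:V} give
\begin{equation}\label{eq:Holder}
\|wf\|_{L^1_{t,x}}\ls\|w\|_S\|f\|_{S'},\qquad\|\Theta w\|_{S'}\le\|\Theta\|_{L^4_tL^{4/3}_x}\|w\|_S,\qquad\|V[u]\|_{L^4_tL^{4/3}_x}\ls\eta,
\end{equation}
where the last bound is for $(M,\eta)$-controlled $u$. Since $W\ge0$ has a bounded Hessian, $|\nabla W|^2\ls W$. Hence $|W(x)-W(x')|\ls|x-x'|\sqrt{W(x')}+|x-x'|^2$, and so
\begin{equation}\label{eq:Wcomm}
\|[W,q(D/N)]f\|_2\ls N^{-1}\|f\|_X\qquad(q\in C_c^\infty(\R^2)).
\end{equation}

\subsection{Uniqueness}
At frequency $N$, both a solution and a difference of two solutions satisfy an equation of the form
\begin{equation}\label{eq:model}
Lw=|a|^2Pw+a^2P\ov w+f.
\end{equation}
Here $a$ has frequency much smaller than $N$, and $f$ is harmless in $S'$. The two first-order terms are not small in the smoothing norms we use, even on short intervals. We rely on their structure instead. The first is symmetric up to a commutator. The second is nonresonant, and a change of unknown removes it, as in the diagonalization of \cite{KPV98}.

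This leads to a smoothing estimate for \eqref{eq:model} which requires no dispersive information about $a$ (Theorem \ref{th:key}). It therefore applies to an arbitrary weak solution. A linear recursion over dyadic frequencies then gives the bilinear estimates, and a duality argument gives Theorem \ref{th:difference}. The trap can move mass across many dyadic frequencies. For differences we therefore localize at frequency $N$ to the region $W\ls N^2$. Outside this region, one derivative is controlled by $\sqrt W$.

\subsection{Scattering}
For anisotropic $p$, convexity of a Morawetz weight does not determine the sign of the nonlocal term. We use a vector field whose Jacobian is, up to a small error, close to a multiple of the identity at every point. This gives $\int_0^T\|u\|_4^4\,dt\ls T^{1-c}$. It follows that the free evolution of $u(t_n)$ is small in $L^\infty_tL^4_x$ for suitable $t_n\to\infty$. We show that the nonlocal term is negligible along the cubic NLS flow starting from $u(t_n)$, and we conclude by Theorem \ref{th:difference}.

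\section{Key smoothing estimate}

Fix $I=[t_0,t_1]$. For $y\in C(I;L^2)$ with bounded spatial Fourier support, put
\[
\mu[y]:=\pl_t|y|^2+2\dv\Im(\ov y\nabla y),\qquad\CE(y)^2:=\|y\|_{L^\infty_tL^2_x}^2+\|\mu[y]\|_{L^1_{t,x}}.
\]
If $Ly$ is locally integrable, then $\mu[y]=2\Im(\ov yLy)$. Let $\CY_N$ be the set of $y$ with Fourier support in $\{|\xi|\le N/32\}$ and $\CE(y)\le1$. For a direction $\om$, define
\[
\nu_y(t,x):=\int_\R|y(t,x+\tau\om^\perp)|^2d\tau,\qquad
\|w\|_{N,\om}^2:=\|w\|_{L^\infty_tL^2_x}^2+N\sup_{y\in\CY_N}\iint\nu_y|w|^2\,dx\,dt.
\]
This norm is finite on $L^\infty_tL^2_x$, because $\nu_y\ls N$ and $I$ is bounded. It is the same for $\om$ and $-\om$, it is monotone in $|w|$, and it is invariant under spatial translations. In particular,
\begin{equation}\label{eq:multiplier}
\|q(D/N)w\|_{N,\om}\ls\|w\|_{N,\om}\qquad(q\in C_c^\infty(\R^2)).
\end{equation}
If $y$ has Fourier support in $\{|\xi|\le2N'\}$ and $N'\le N/64$, Bernstein's inequality in the direction $\om^\perp$ gives $|y|^2\ls N'\nu_y$. Hence
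\begin{equation}\label{eq:bilinear}
\|yw\|_{L^2_{t,x}}\ls(N'/N)^{1/2}\CE(y)\|w\|_{N,\om}.
\end{equation}

Set $r_\om(\xi):=p(\xi)q_{-\om}(\xi)/(2|\xi|^2)$.

\begin{theorem}[Key estimate]\label{th:key}
For each $M$ there is a dyadic $N_0\ge2^{10}$ with the following property. Let $u$ be $(M,\eta)$-controlled with $\|Lu\|_{L^\infty_tL^{4/3}_x}\le M$, and put $a_N:=\Pi_{\le2^{-10}N}u$. Let $\CN\subset\{N\ge N_0\}$, and let $h_N\in C(I;L^2)$ for $N\in\CN$. Define $w_N^q:=q(D/N)h_N$, and define $f_N^q$ by
\begin{equation}\label{eq:para}
Lw_N^q=|a_N|^2Pw_N^q+a_N^2Pq(D/N)\ov{h_N}+f_N^q.
\end{equation}
Assume that $\|(w_N^q)_{N\in\CN}\|_S\le\mathsf X$ and $\|(f_N^q)_{N\in\CN}\|_{S'}\le\mathsf Y$ for each of the eight symbols $q=q_\om$, $q=r_\om$. Then
\[
\sum_{N\in\CN}\sum_\om\|w_N^{q_\om}\|_{N,\om}^2\ls\sum_{N\in\CN}\sum_\om\|w_N^{q_\om}(t_0)\|_2^2+\eta\mathsf X^2+\mathsf X\mathsf Y.
\]
\end{theorem}

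\begin{remark}
If $u$ is a controlled solution, or the average of the functions $u_1,u_2$ of Theorem \ref{th:difference}, the hypothesis on $Lu$ follows from \eqref{eq:V} after enlarging $M$.
\end{remark}

\subsection{An interaction identity}
For $y\in\CY_N$, let $\Phi_y(t,x):=\int_{\om\cdot x'<\om\cdot x}|y(t,x')|^2dx'$. Then $0\le\Phi_y\le1$ and $\nabla\Phi_y=\nu_y\om$. The next lemma is a version of the computation in \cite{PV}.

\begin{lemma}\label{lem:flux}
Let $w\in C(I;L^2)$ have Fourier support in $\{\om\cdot\xi\ge N/5,\ |\xi|\le4N\}$, and let $\mu[w]\in L^1_{t,x}$. Then
\[
\|w\|_{N,\om}^2\ls\|w(t_0)\|_2^2+\sup_{t,\Phi}\Big|\int_{t_0}^t\int\Phi\,\mu[w]\,dx\,dt'\Big|,
\]
where $t\in I$ and $\Phi\in\{1\}\cup\{\Phi_y:y\in\CY_N\}$.
\end{lemma}

\begin{proof}
The choice $\Phi=1$ bounds $\|w\|_{L^\infty_tL^2_x}^2$. Take $\om=e_1$, the other cases being identical, and let $y\in\CY_N$. Both $|w|^2$ and $|y|^2$ belong to $W^{1,1}(I;L^1)$. Put $Z(t,x_1,x_2,x_2'):=w(t,x_1,x_2)\ov{y(t,x_1,x_2')}$. Integration by parts gives
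\[
\frac d{dt}\int\Phi_y|w|^2dx=2\Im\int_{\R^3}\ov Z\,\pl_{x_1}Z+\int\Phi_y\,\mu[w]\,dx+\iint_{x_1'<x_1}|w(x)|^2\mu[y](x')\,dx'dx.
\]
The $x_1$-frequency of $Z$ is at least $N/5-N/32\ge N/6$. So the first term on the right is at least $\frac N3\|Z\|_{L^2(\R^3)}^2=\frac N3\int\nu_y|w|^2dx$. Now integrate over $I$. The boundary terms and the last term are $O(\|w\|_{L^\infty_tL^2_x}^2)$.
\end{proof}

\subsection{Removal of the first-order terms}
\begin{proof}[Proof of Theorem \ref{th:key}]
\textbf{Step 0: Bounds on the coefficient.}
By Bernstein's inequality and \eqref{eq:Wcomm},
\begin{equation}\label{eq:a}
\|a_N\|_{L^\infty_{t,x}}^2\ls N^{1/2}\|u\|_{L^\infty_tL^8_x}^2\ls N^{1/2},\qquad\|La_N\|_{L^\infty_tL^2_x}\ls N^{1/2}.
\end{equation}
Define
\begin{equation}\label{eq:Theta}
U:=\CM u,\qquad\Theta:=U\Big(\CM\nabla u+U^3+\sum_{N\ge2^{10}}N^{-1}|La_N|\Big).
\end{equation}
The factor in parentheses is bounded in $L^\infty_tL^2_x$, so $\|\Theta\|_{L^4_tL^{4/3}_x}\ls\eta$. Since the kernel of $\varphi(D)$ is a Schwartz function,
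\begin{equation}\label{eq:Peetre}
\begin{gathered}
|a_N(x-x')|+N^{-1}|\nabla a_N(x-x')|\ls\langle Nx'\rangle^3U(x),\\
|\nabla a_N(x-x')|\ls\langle Nx'\rangle^3\CM\nabla u(x).
\end{gathered}
\end{equation}
For $\alpha\in\{|a_N|^2,a_N^2\}$ and $q\in C_c^\infty(\R^2\setminus\{0\})$, it follows that
\begin{equation}\label{eq:comm}
|\alpha(x)-\alpha(x-x')|\ls|x'|\langle Nx'\rangle^6\Theta(x),\qquad\big|[Pq(D/N),\alpha]g\big|\ls\Theta\,\CM g.
\end{equation}

\step{Step 1: The antilinear term.}
Fix $N\in\CN$, and abbreviate $a=a_N$, $w_\om=w_N^{q_\om}$ and $\zeta_\om=w_N^{r_\om}$. The definition of $r_\om$ gives
\[
Pq_\om(D/N)\ov{h_N}=-2N^{-1}\Delta\ov{\zeta_\om},\qquad r_\om(D/N)\ov{h_N}=\ov{\zeta_{-\om}}.
\]
In the following product rule, the terms containing $W$ cancel:
\[
L(a^2\ov\zeta)=2a^2\Delta\ov\zeta+2a\ov\zeta\,La-a^2\ov{L\zeta}+2(\nabla a\cdot\nabla a)\ov\zeta+4a\nabla a\cdot\nabla\ov\zeta.
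\]
Hence $\wt w_\om:=w_\om+N^{-1}a^2\ov{\zeta_\om}$ satisfies $L\wt w_\om=|a|^2P\wt w_\om+\wt f_\om$, where
\[
\wt f_\om=f_N^{q_\om}+N^{-1}\Big(2a\ov{\zeta_\om}La-a^2\ov{L\zeta_\om}+2(\nabla a\cdot\nabla a)\ov{\zeta_\om}+4a\nabla a\cdot\nabla\ov{\zeta_\om}-|a|^2P(a^2\ov{\zeta_\om})\Big).
\]
The functions $w_\om$ and $a^2\ov{\zeta_\om}$ have Fourier support in $\{\om\cdot\xi\ge N/5,\ N/4\le|\xi|\le4N\}$. By frequency localization and \eqref{eq:Peetre},
\[
|\nabla\zeta_\om|+|P\zeta_\om|\ls N\CM\zeta_\om,\qquad|P(a^2\ov{\zeta_\om})|\ls NU^2\CM\zeta_\om.
\]
We substitute \eqref{eq:para} for $L\zeta_\om$ and use \eqref{eq:a} and \eqref{eq:Peetre}. This gives
\begin{equation}\label{eq:ftilde}
|\wt f_\om|\ls|f_N^{q_\om}|+|f_N^{r_\om}|+\Theta(\CM\zeta_\om+\CM\zeta_{-\om}),\qquad|\wt w_\om|\ls|w_\om|+|\zeta_\om|.
\end{equation}

\step{Step 2: The linear term.}
Write $\wt w=\wt w_\om$. Then $P\wt w=k_N*\wt w$, where $k_N(x)=N^3k(Nx)$ and $k$ is the kernel of $(p\wt q)(D)$. This kernel is a real even Schwartz function. Let $\Phi$ be as in Lemma \ref{lem:flux}, and put $\Gamma:=\Phi|a|^2$. Symmetrization gives
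\[
2\Im\int\Gamma\,\ov{\wt w}\,P\wt w\,dx=\iint k_N(x')\big(\Gamma(x)-\Gamma(x-x')\big)\Im\big(\ov{\wt w(x)}\,\wt w(x-x')\big)\,dx'dx.
\]
By \eqref{eq:a} and \eqref{eq:comm},
\[
|\Gamma(x)-\Gamma(x-x')|\ls|x'|\langle Nx'\rangle^6\Theta(x)+N^{1/2}|x'|\int_0^1\nu_y(x-\theta x')\,d\theta,
\]
where the last term is absent if $\Phi=1$. For fixed $x'$ and $\theta$, the Cauchy--Schwarz inequality and translation invariance give
\[
\iint\nu_y(t,x-\theta x')|\wt w(t,x)||\wt w(t,x-x')|\,dx\,dt\le N^{-1}\|\wt w\|_{N,\om}^2.
\]
Since $\int|x'||k_N(x')|dx'\ls1$, Lemma \ref{lem:flux} yields
\[
\|\wt w\|_{N,\om}^2\ls\|\wt w(t_0)\|_2^2+\iint|\wt w|\big(|\wt f_\om|+\Theta\CM\wt w\big)\,dx\,dt+N^{-1/2}\|\wt w\|_{N,\om}^2.
\]
The last term is absorbed if $N_0$ is large.

\step{Step 3: Conclusion.}
By \eqref{eq:multiplier}, $\|\zeta_\om\|_{N,\om}\ls\|w_{-\om}\|_{N,-\om}$. Hence $\|\wt w_\om-w_\om\|_{N,\om}\ls N^{-1/2}\|w_{-\om}\|_{N,-\om}$. In the same way, $\|(\wt w_\om-w_\om)(t_0)\|_2\ls\|w_{-\om}(t_0)\|_2$. For large $N_0$ we obtain
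\[
\sum_\om\|w_\om\|_{N,\om}^2\ls\sum_\om\|w_\om(t_0)\|_2^2+\sum_\om\iint|\wt w_\om|\big(|\wt f_\om|+\Theta\CM\wt w_\om\big)\,dx\,dt.
\]
Sum over $N\in\CN$, and apply the Cauchy--Schwarz inequality in $N$ under the integral. By \eqref{eq:ftilde}, \eqref{eq:Holder} and the vector-valued maximal inequality, the integrals add up to at most $C\mathsf X(\mathsf Y+\eta\mathsf X)$.
\end{proof}

\section{Proof of the density and difference estimates}

\subsection{Bilinear estimates for weak solutions}
We prove Theorem \ref{th:density} together with the additional bound
\begin{equation}\label{eq:sum}
\sum_NN^{1/2}\CE(\Pi_Nu)\ls1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:density} and \eqref{eq:sum}]
Write $u_N=\Pi_Nu$ and $s=11/20$.

\step{Step 1: Strichartz estimates with loss.}
By \eqref{eq:Holder}, $\|F(u)\|_{S'}\ls\eta\|u\|_S$. The norm $\|u\|_S$ is finite by Sobolev's inequality. For small $\eta_0$, the Strichartz estimates therefore give $\|u\|_S+\|u\|_{L^{12/5}_tL^{12}_x}\ls1$. By \eqref{eq:V},
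\[
\|F(u)\|_{L^{6/5}_tL^{3/2}_x}\ls\|u\|_{L^{12/5}_tL^{12}_x}^2\ls1.
\]
As in \cite{BGT}, we subdivide time in a way that depends on $N$. Split $I$ into $O(N^{6/5})$ intervals, on each of which this norm of $F(u)$ is at most $N^{-1}$. We have
\[
Lu_N=\Pi_NF(u)-[W,\Pi_N]u,\qquad\|u_N\|_{L^\infty_tL^2_x}\ls N^{-1}.
\]
By \eqref{eq:Wcomm} and the Strichartz estimates, the $L^{8/3}_tL^8_x$ norm of $u_N$ on each interval is $O(N^{-1})$. Summing over the intervals gives
\begin{equation}\label{eq:loss}
\|u_N\|_S\ls N^{\frac65\cdot\frac38-1}=N^{-s}.
\end{equation}

\step{Step 2: The equation at frequency $N$.}
Let $N\ge N_0$, $a=a_N$ and $b=u-a$. Then $\|b\|_S\ls N^{-s}$. We expand
\begin{gather*}
F(u)=F(a)+P(|a|^2b+a^2\ov b)+g,\\
g:=V[u]b+aV[b]+(\beta a-[P,a])(\ov ab+a\ov b).
\end{gather*}
By \eqref{eq:V} and \eqref{eq:Calderon}, $\|g(t)\|_{8/7}\ls\|u(t)\|_4\|b(t)\|_8$. Hence $\|g\|_{S'}\ls N^{-s}$.

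Let $q$ be smooth and supported in $\{1/2\le|\xi|\le2\}$. Then $q(D/N)$ annihilates $a$, $\ov a$ and $F(a)$. By \eqref{eq:comm} and \eqref{eq:Wcomm}, the equation \eqref{eq:para} holds for $h_N=u$, with
\begin{equation}\label{eq:fN}
\|w_N^q\|_S+\|f_N^q\|_{S'}\ls N^{-s}.
\end{equation}
Theorem \ref{th:key} with $\CN=\{N\}$ gives
\begin{equation}\label{eq:smoothing u}
\|q_\om(D/N)u\|_{N,\om}\ls N^{-s}.
\end{equation}

\step{Step 3: Recursion in the frequency.}
Put $\Lambda_N:=1+\sum_{N'\le N}(N')^{1/2}\CE(u_{N'})$. Since $\|u_N\|_S+\|Lu_N\|_{S'}\ls1$, we have $\Lambda_{N_0}\ls1$. Let $N>N_0$. By \eqref{eq:multiplier}, \eqref{eq:bilinear} and \eqref{eq:smoothing u},
\[
\|a_Nu_N\|_{L^2_{t,x}}+N^{-1}\|a_NPu_N\|_{L^2_{t,x}}\ls\Lambda_{N/2}N^{-1/2-s}.
\]
Now use \eqref{eq:para} and \eqref{eq:fN} with $q=\sum_\om q_\om^2$. They give
\[
\CE(u_N)^2\ls\|a_Nu_N\|_{L^2_{t,x}}\|a_NPu_N\|_{L^2_{t,x}}+N^{-2s}\ls\Lambda_{N/2}^2N^{-2s}.
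\]
Thus $\Lambda_N\le(1+CN^{-1/20})\Lambda_{N/2}$. The product of these factors over dyadic $N$ converges, which proves \eqref{eq:sum}.

\step{Step 4: The density.}
For $N<4N_0$, use $\|u\|_{L^4_{t,x}}\le1$. For $N\ge4N_0$, with $a$ and $b$ as in Step 2,
\[
\Pi_N|u|^2=\Pi_N\Big(|b|^2+2\Re\sum_{N/4\le N'\le4N}\ov a\,u_{N'}\Big).
\]
The first term is $O(N^{-2s})$ in $L^2_{t,x}$. The others are $O(N^{-1/2-s})$, by \eqref{eq:bilinear}, \eqref{eq:sum} and \eqref{eq:smoothing u}. Since $2s>1/2+s=21/20$, the proof is complete.
\end{proof}

\subsection{Localization adapted to the trap}
Define
\[
\chi_N:=(1+N^{-2}W)^{-1},\qquad T_N^qg:=q(D/N)(\chi_Ng).
\]

\begin{lemma}\label{lem:T}
Let $q\in C_c^\infty(\R^2\setminus\{0\})$ and $1<r<\infty$. Then
\begin{gather}
\|(T_N^qg)\|_r\ls\|g\|_r,\qquad\|([L,T_N^q]g)\|_2\ls\|g\|_2,\label{eq:T}\\
\sum_{N\ge2}\big|\big\langle(\Pi_N-\chi_N\Pi_N\chi_N)Pg,z\big\rangle\big|\ls\|(1+\sqrt W)g\|_{8/7}\|z\|_8.\label{eq:outside}
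\end{gather}
If $W=0$, then $[L,T_N^q]=0$.
\end{lemma}

\begin{proof}
Suppose that $|b_N|\ls1$ and $|\nabla b_N|\ls N^{-1}$. Then
\[
|q(D/N)(b_Ng)|\ls|q(D/N)g|+N^{-2}\CM g,
\]
and therefore
\begin{equation}\label{eq:slow}
\|(q(D/N)(b_Ng))\|_r\ls\|g\|_r.
\end{equation}
We have $|\nabla W|\ls N\chi_N^{-1/2}$ and $|\nabla^2W|\ls1$. So \eqref{eq:slow} applies to each of $b_N=\chi_N$, $N\pl_j\chi_N$ and $N^{-1}\chi_N\pl_jW$. The first choice gives the first estimate in \eqref{eq:T}.

Next,
\[
[L,T_N^q]g=q(D/N)\big(2\dv(g\nabla\chi_N)-g\Delta\chi_N\big)-[W,q(D/N)](\chi_Ng).
\]
Taylor's formula for $W$ gives
\[
[W,q(D/N)](\chi_Ng)=i\sum_j(\pl_jq)(D/N)\big(N^{-1}\chi_N(\pl_jW)g\big)+O(N^{-2}\CM g).
\]
As $|\Delta\chi_N|\ls N^{-2}$, the second estimate in \eqref{eq:T} follows from \eqref{eq:slow}.

For \eqref{eq:outside}, write
\[
(\Pi_N-\chi_N\Pi_N\chi_N)P=(\Pi_NP-\chi_N\Pi_NP\chi_N)+\chi_N\Pi_N[P,\chi_N].
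\]
By \eqref{eq:Calderon}, the last operator has norm $O(N^{-1})$ on $L^{8/7}$. The kernel of the operator in parentheses is bounded by a constant times
\[
\big(1-\chi_N(x)\chi_N(x')\big)\frac{N^3}{\langle N(x-x')\rangle^4}\ls\Big(N\big(1-\chi_N(x')\big)+N^{-1}\Big)\frac{N^2}{\langle N(x-x')\rangle^3}.
\]
Its contribution is thus at most $C\int(N(1-\chi_N)+N^{-1})|g|\,\CM z\,dx$. It remains to note that
\[
\sum_NN(1-\chi_N)=\sum_N\frac{NW}{N^2+W}\ls\sqrt W.\qedhere
\]
\end{proof}

\subsection{Differences of solutions}
\begin{proof}[Proof of Theorem \ref{th:difference}]
\textbf{Step 0: Setup.}
Put $u:=(u_1+u_2)/2$, and define $a_N$, $U$ and $\Theta$ from this $u$. Note that $\|v\|_S<\infty$. By \eqref{eq:bilinear}, and by \eqref{eq:sum} for $u_1$ and for $u_2$,
\begin{equation}\label{eq:aw}
\|a_Nw\|_{L^2_{t,x}}\ls N^{-1/2}\|w\|_{N,\om}\qquad\text{for all }w.
\end{equation}
Let $\varsigma:=|u_1|^2-|u_2|^2=\ov uv+u\ov v$ and $\Xi:=u\varsigma=|u|^2v+u^2\ov v$. Then
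\[
Lv=P\Xi+g,\qquad g:=\tfrac12(V[u_1]+V[u_2])v+\beta\Xi-[P,u]\varsigma+\err.
\]
By \eqref{eq:Calderon}, \eqref{eq:Holder} and H\"older's inequality,
\begin{equation}\label{eq:g}
\|g\|_{S'}\ls\eta\|v\|_S+\|\err\|_{S'},\qquad\|(1+\sqrt W)\Xi\|_{L^{8/5}_tL^{8/7}_x}\ls\eta\|v\|_S.
\end{equation}
Also $P\Xi\in L^\infty_tL^{4/3}_x$, because $u,v\in L^\infty_tH^1$. We write
\[
\CB(v)^2:=\sum_{N\ge N_0}\sum_\om\|T_N^{q_\om}v\|_{N,\om}^2.
\]

\step{Step 1: Frequency localization.}
Let $h_N:=\chi_Nv$, and let $q$ be one of the symbols $q_\om,r_\om$. We claim that
\begin{equation}\label{eq:claim}
T_N^qP\Xi=|a_N|^2Pq(D/N)h_N+a_N^2Pq(D/N)\ov{h_N}+d_N^q,\qquad\|(d_N^q)_{N\ge N_0}\|_{S'}\ls\eta\|v\|_S.
\end{equation}
First,
\[
T_N^qP\Xi=Pq(D/N)\big(|u|^2h_N+u^2\ov{h_N}\big)-q(D/N)[P,\chi_N]\Xi.
\]
By \eqref{eq:Calderon} and \eqref{eq:g}, the last term has $S'$ norm $O(N^{-1}\eta\|v\|_S)$.

Second, we replace $u$ by $a_N$ in the first term. The error is pointwise $O(\CM(N|u-a_N|U|v|))$. By Plancherel's theorem, $\|(N(u-a_N))\|_{L^\infty_tL^2_x}\ls1$. So the sequence of errors is $O(\eta\|v\|_S)$ in $L^{8/5}_tL^{8/7}_x$.

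Third, we commute $Pq(D/N)$ with $|a_N|^2$ and with $a_N^2$. In these commutators, $h_N$ may be replaced by $\wt q(D/N)h_N=T_N^{\wt q}v$. By \eqref{eq:comm} they are $O(\Theta\,\CM T_N^{\wt q}v)$. Now \eqref{eq:Holder} and \eqref{eq:T} prove \eqref{eq:claim}.

\step{Step 2: Estimate of $\CB(v)$.}
By \eqref{eq:claim}, the equation \eqref{eq:para} holds with $f_N^q=d_N^q+T_N^qg+[L,T_N^q]v$. Recall that $|I|\le\eta$ unless $W=0$. By \eqref{eq:T} and \eqref{eq:g}, Theorem \ref{th:key} applies with $\mathsf X\ls\|v\|_S$ and $\mathsf Y\ls\eta\|v\|_S+\|\err\|_{S'}$. For every $N_1\ge N_0$, it gives
\begin{equation}\label{eq:Bv}
\sum_{N\ge N_1}\sum_\om\|T_N^{q_\om}v\|_{N,\om}^2\ls\sum_{N\ge N_1}\sum_\om\|T_N^{q_\om}v(t_0)\|_2^2+\eta\|v\|_S^2+\|v\|_S\|\err\|_{S'}.
\end{equation}

\step{Step 3: Estimate of $\|v\|_S$.}
Let $\psi$ be a test function with $\|\psi\|_{S'}\le1$, and solve $Lz=\psi$ with $z(t_1)=0$. Then $\|z\|_S\ls1$. Theorem \ref{th:key} with zero coefficient and $h_N=\chi_Nz$, combined with \eqref{eq:T}, gives $\CB(z)\ls1$. By Duhamel's formula,
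\[
\iint v\ov\psi=i\int v(t_0)\ov{z(t_0)}\,dx+\iint(g+P\Xi)\ov z.
\]
In the term containing $P\Xi$, insert
\[
1=\Pi_{\le N_0/2}+\sum_{N\ge N_0}\Big((\Pi_N-\chi_N\Pi_N\chi_N)+\sum_\om(T_N^{q_\om})^*T_N^{q_\om}\Big).
\]
By \eqref{eq:outside} and \eqref{eq:g}, the operators $\Pi_{\le N_0/2}$ and $\Pi_N-\chi_N\Pi_N\chi_N$ contribute $O(\eta\|v\|_S)$ in total. For the remaining operators we use \eqref{eq:claim}. The errors $d_N^{q_\om}$ again contribute $O(\eta\|v\|_S)$. Since $q_\om(D/N)\ov{h_N}=\ov{T_N^{q_{-\om}}v}$, the main terms contribute at most
\[
\sum_{N\ge N_0}\sum_\om\sum_\pm\|a_NPT_N^{q_{\pm\om}}v\|_{L^2_{t,x}}\|a_NT_N^{q_\om}z\|_{L^2_{t,x}}\ls\CB(v)\CB(z).
\]
Here we used \eqref{eq:aw} and \eqref{eq:multiplier}. Taking the supremum over $\psi$ gives
\[
\|v\|_S\ls\|v(t_0)\|_2+\|\err\|_{S'}+\eta\|v\|_S+\CB(v).
\]

\step{Step 4: Conclusion.}
Together with \eqref{eq:Bv} for $N_1=N_0$, this yields
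\[
\|v\|_S\ls\|v(t_0)\|_2+\|\err\|_{S'}+\eta^{1/2}\|v\|_S+\|v\|_S^{1/2}\|\err\|_{S'}^{1/2}.
\]
For small $\eta_0$, this implies \eqref{eq:difference}. If $W=0$, then $\chi_N=1$. The function $\sum_{N\ge N_1}\sum_\om q_\om(\xi/N)^2$ lies between $\one_{|\xi|\ge N_1}$ and $\one_{|\xi|\ge N_1/2}$. Hence \eqref{eq:Bv} and \eqref{eq:difference} give \eqref{eq:tail}.
\end{proof}

\section{Well-posedness}
Once Theorem \ref{th:difference} is available, Theorem \ref{th:WP} follows from the compactness scheme of \cite[Section 3.3]{Cazenave}. We give the details, since no sign is assumed for the energy.

\begin{proof}[Proof of Theorem \ref{th:WP}]
\textbf{Step 1: Uniqueness.}
Two solutions which are bounded by $M$ in $X$ are $(M,\eta_0)$-controlled on every interval of length at most $c(M)$. Iterating \eqref{eq:difference} and reversing time, we obtain $(ii)$. We also obtain an $L^2$ Lipschitz bound which depends only on $M$ and on the length of the interval.

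\step{Step 2: Existence.}
Replace $P$ by $P_n:=P\Pi_{\le2^n}$, which is bounded on $L^2$. The nonlinearity is then Lipschitz from bounded sets of $L^4$ to $L^{4/3}$. By the standard theory \cite[Section 9.2]{Cazenave}, there is a solution $u_n\in C_tX$ with $u_n(0)=\phi$. It exists as long as its $X$ norm stays bounded. It conserves the mass and the quantity $\|u_n\|_X^2+H_n(u_n)$, where
\[
H_n(f):=\frac12\int|f|^2(\beta+P_n)|f|^2dx.
\]
The estimates \eqref{eq:V} hold uniformly in $n$. On bounded sets of $H^1$, they give
\begin{equation}\label{eq:H}
|H_n(f)-H_n(f')|\ls\|f-f'\|_8\ls\|f-f'\|_2^{1/4}.
\end{equation}
The same bound holds for the functional $H$ defined with $P$ in place of $P_n$.

While $\|u_n\|_X\le2M_0$, the derivative $\pl_tu_n$ is bounded in $X^*$. Hence $\|u_n(t)-u_n(t')\|_2\ls|t-t'|^{1/2}$, and so
\[
\|u_n(t)\|_X^2\le M_0^2+C(M_0)|t|^{1/8}.
\]
Thus $\|u_n\|_X\le2M_0$ on $[-T,T]$ for some $T=T(M_0)$.

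Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $X$ for every $t\in[-T,T]$. The convergence is strong in $L^r_{\rm loc}$ for $r<\infty$. Moreover, $P_n|u_n(t)|^2\rightharpoonup P|u(t)|^2$ in $L^{4/3}$. Therefore $u$ is a solution, which proves $(i)$. Since $u$ conserves the mass, $u_n(t)\to u(t)$ in $L^2$. By \eqref{eq:H}, $H_n(u_n(t))\to H(u(t))$. Hence $E(u(t))\le E(\phi)$.

\step{Step 3: Conservation and continuity.}
Let $u$ be any solution. By uniqueness, Step 2 applies to $u$ with any initial time. Thus $E(u(t))\le E(u(t'))$ whenever $t$ and $t'$ are close, in either order. So $E(u(t))$ is constant. By \eqref{eq:H}, the norm $\|u(t)\|_X$ is continuous, and weak continuity gives $u\in C(I;X)$. This proves $(iii)$.

Let $\phi_n\to\phi$ in $X$ with $\|\phi_n\|_X\le M_0$, and now let $u_n$ denote the corresponding solutions of \eqref{eq:NLS}. By Step 1, $u_n\to u$ in $C([-T,T];L^2)$. If $t_n\to t$, then $u_n(t_n)\rightharpoonup u(t)$ in $X$. By $(iii)$ and \eqref{eq:H}, the norms converge too. This proves $(iv)$.

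Finally, if $p\ge0$, then $G\ge0$. So $(v)$ follows from $(i)$, $(iii)$ and \eqref{eq:coercive}.
\end{proof}

\section{Scattering and blowup}
From now on, $W=0$ and $u$ is as in Theorem \ref{th:scattering}. By \eqref{eq:kappa}, the continuous function $\theta(t):=\kappa A(u(t))^{1/2}$ satisfies
\begin{equation}\label{eq:trapping}
3\theta(t)^2-2\theta(t)^3\le3\kappa^2E(\phi)<1.
\end{equation}
Hence $\theta(t)$ stays at a positive distance from $1$. In case $(ii)$, $\theta(t)>1$ for all $t$. In case $(i)$, there is $\delta>0$ such that
\begin{equation}\label{eq:below}
\kappa A(u(t))^{1/2}\le1-2\delta,\qquad A(u(t))\le3E(\phi).
\end{equation}
The second bound follows from $E\ge A(1-\frac23\theta)$. So in case $(i)$ the solution is global and bounded in $H^1$. Implicit constants may now depend on $\phi$.

\subsection{The virial identity}
Let $\rho:=|u|^2$ and $J:=\Im(\ov u\nabla u)$. Repeated indices are summed. Let $P_{kl}$ be the multiplier with symbol $\pl_{\xi_l}(\xi_kp)$. These symbols satisfy \eqref{eq:p}, and $P_{kk}=3P$. Define
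\[
\CT_{kl}[f]:=2\Re(\pl_k\ov f\pl_lf)+\tfrac\beta2\delta_{kl}|f|^4+\tfrac12|f|^2P_{kl}|f|^2,\qquad K(f):=A(f)+\tfrac34G(f).
\]
On bounded sets of $H^1$, the map $\CT:H^1\to L^1$ is Lipschitz. By \eqref{eq:GN}, on such sets
\begin{equation}\label{eq:stress}
\|\CT[f]\|_1\ls\|\nabla f\|_2^2,\qquad\int\CT_{kk}[f]\,dx=2K(f).
\end{equation}

\begin{lemma}\label{lem:virial}
Let $B:\R^2\to\R^2$ be smooth and bounded together with its derivatives. Then $\int B\cdot J\,dx$ is locally absolutely continuous in $t$, and
\[
\Big|\frac d{dt}\int B\cdot J\,dx-\int\pl_lB_k\,\CT_{kl}[u]\,dx\Big|\ls\|\nabla^3B\|_\infty\|u\|_2^2+\big(\|\nabla B\|_\infty\|\nabla^3B\|_\infty\big)^{1/2}\|u\|_4^4.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{th:density} and Bernstein's inequality, $\rho\in L^2_tH^1$ and $u\in L^{8/3}_tL^\infty_x$ locally in time. Thus $F(u)\in L^1_tL^2_x$ locally in time, while $u\in C_tH^1$. We may therefore pass to the limit in the momentum identity for $\Pi_{\le N}u$. This gives
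\[
\frac d{dt}\int B\cdot J=2\int\pl_lB_k\Re(\pl_k\ov u\pl_lu)-\frac12\int\rho\,\Delta\dv B+\int V[u]\dv(\rho B).
\]
The cubic part of the last term is $\frac\beta2\int\rho^2\dv B$.

For the nonlocal part, first replace $p$ by $p_n(\xi):=p(\xi)(\varphi(2^{-n}\xi)-\varphi(2^n\xi))$. The kernel $\ell_k$ of $\pl_kp_n(D)$ is an odd Schwartz function. A dyadic decomposition gives $|\ell_k(x)|\ls|x|^{-4}$, uniformly in $n$. By symmetrization,
\[
\int p_n(D)\rho\,\dv(\rho B)=-\frac12\iint\rho(x)\rho(x')\,\ell_k(x-x')\big(B_k(x)-B_k(x')\big)\,dx\,dx'.
\]
By the trapezoidal rule,
\begin{align*}
B_k(x)-B_k(x')={}&\tfrac12\big(\pl_lB_k(x)+\pl_lB_k(x')\big)(x-x')_l\\
&+O\big(\min\{\|\nabla B\|_\infty|x-x'|,\ \|\nabla^3B\|_\infty|x-x'|^3\}\big).
\end{align*}
By Young's inequality, the remainder contributes $O((\|\nabla B\|_\infty\|\nabla^3B\|_\infty)^{1/2}\|\rho\|_2^2)$. The even kernel $-x_l\ell_k(x)$ has symbol $\pl_{\xi_l}(\xi_kp_n)$. This symbol is $O(|\xi|)$ uniformly in $n$, and it converges to $\pl_{\xi_l}(\xi_kp)$. So the main term converges to $\frac12\int\pl_lB_k\,\rho P_{kl}\rho$.
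\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scattering} $(ii)$]
We use Glassey's argument \cite{Glassey}. From $\pl_t\rho=-2\dv J$ and the usual truncation of $|x|^2$, the variance stays finite and $\frac d{dt}\|xu\|_2^2=4\int x\cdot J$. Apply Lemma \ref{lem:virial} with $B=x\varphi(x/R)$, integrate in time, and let $R\to\infty$. Since $\kappa^2A(u(t))>1$,
\[
\frac{d^2}{dt^2}\|xu\|_2^2=8K(u)=12E(\phi)-4A(u)\le12E(\phi)-4\kappa^{-2}<0.
\]
A nonnegative function with this property cannot exist on an unbounded interval.
\end{proof}

\subsection{An interaction estimate}
In the rest of the paper we are in case $(i)$.

\begin{lemma}\label{lem:Morawetz}
There is $c>0$ such that $\int_0^T\|u(t)\|_4^4\,dt\ls T^{1-c}$ for all large $T$.
\end{lemma}

\begin{proof}
\textbf{Step 0: The weight.}
Let $0<\ep\le1/8$ be a constant to be fixed below, and let $R$ be large. Put
\[
\psi(x):=\langle x/R\rangle^{-\ep}\varphi(x/R^2),\qquad\gamma(x):=x\psi(x),\qquad B:=\gamma*\rho,\qquad\Psi:=\psi*\rho.
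\]
Uniformly in $\ep$, we have
\begin{equation}\label{eq:gamma}
|\gamma|\ls R^2,\qquad|\nabla^j\gamma|\ls R^{1-j}\quad(j=1,2,3),\qquad|\nabla\gamma-\psi\,\mathrm{Id}|\le\ep\psi+CR^{-\ep}.
\end{equation}
The same bounds hold for $(B,\Psi)$ in place of $(\gamma,\psi)$. In particular, $\mathcal I(t):=\int B\cdot J\,dx$ is $O(R^2)$.

\step{Step 1: Reduction to the modulus.}
By Lemma \ref{lem:virial} and $\pl_t\rho=-2\dv J$,
\[
\mathcal I'=\int\pl_lB_k\,\CT_{kl}[u]-2\iint\pl_l\gamma_k(x-x')J_k(x)J_l(x')\,dx\,dx'+O(R^{-1}).
\]
Fix $t$, and let $f:=|u(t)|$. Put $\sigma:=J/f$ where $f>0$, and $\sigma:=0$ elsewhere. Almost everywhere,
\[
\Re(\pl_k\ov u\pl_lu)=\pl_kf\pl_lf+\sigma_k\sigma_l.
\]
Let $Y(x,x'):=f(x')\sigma(x)-f(x)\sigma(x')$. Since $\nabla\gamma$ is even,
\[
\mathcal I'=\int\pl_lB_k\,\CT_{kl}[f]+\iint\pl_l\gamma_k(x-x')Y_kY_l\,dx\,dx'+O(R^{-1}).
\]
By \eqref{eq:gamma}, the double integral is at least $-CR^{-\ep}$.

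\step{Step 2: Separation into squares.}
Consider a grid of squares of side $R^{1/2}$. Let $\Sigma$ be the set of points within distance $2R^{1/4}$ of the grid lines. By averaging over translations, we can choose the grid so that
\[
\int_\Sigma(f^2+|\nabla f|^2)\,dx\ls R^{-1/4}.
\]
Multiply $f$ by a $1$-Lipschitz function with values in $[0,1]$ which equals $1$ outside $\Sigma$ and vanishes within distance $R^{1/4}$ of the grid lines. Call the result $g$. Then $\|f-g\|_{H^1}\ls R^{-1/8}$. Write $g=\sum_jg_j$, where $g_j$ is supported in the $j$th square, and let $x_j$ be the center of that square.

The supports of the $g_j$ are $R^{1/4}$-separated, and the kernel of $P_{kl}$ is $O(|x|^{-3})$. Hence
\[
\Big\|\CT[g]-\sum_j\CT[g_j]\Big\|_1\ls\iint_{|x-x'|\ge R^{1/4}}\frac{g(x)^2g(x')^2}{|x-x'|^3}\,dx\,dx'\ls R^{-1/4}.
\]
The tensor $\CT[g_j]$ is supported in the $j$th square. On that square, \eqref{eq:gamma} gives
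\[
|\nabla B-\Psi(x_j)\,\mathrm{Id}|\le\ep\Psi(x_j)+CR^{-\ep}.
\]
Using \eqref{eq:stress}, we conclude that
\begin{equation}\label{eq:squares}
\mathcal I'\ge\sum_j\Psi(x_j)\big(2K(g_j)-C_1\ep\|\nabla g_j\|_2^2\big)-CR^{-\ep},
\end{equation}
where $C_1$ is independent of $\ep$, $R$ and $t$.

\step{Step 3: Conclusion.}
Each $g_j$ has mass at most $m$. So $A(g_j)\sim\|\nabla g_j\|_2^2\ge0$ by \eqref{eq:coercive}. Therefore
\[
A(g_j)\le\sum_{j'}A(g_{j'})=A(g)\le A(f)+CR^{-1/8}\le A(u(t))+CR^{-1/8}.
\]
For large $R$, \eqref{eq:below} gives $\kappa A(g_j)^{1/2}\le1-\delta$. Then $K(g_j)\ge\delta A(g_j)$ by \eqref{eq:kappa}.

Fix $\ep$ so small that the parenthesis in \eqref{eq:squares} is at least a fixed positive multiple of $\|\nabla g_j\|_2^2$. Since $\psi\ge1/2$ on $\{|x|\le R^{1/2}\}$, we have $\Psi(x_j)\ge\frac12\|g_j\|_2^2$. By the Gagliardo--Nirenberg inequality, there is $c_1>0$ with
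\[
\mathcal I'\ge c_1\sum_j\|g_j\|_4^4-CR^{-\ep}\ge c_1\|u(t)\|_4^4-CR^{-\ep}.
\]
Integrate over $[0,T]$ and take $R=T^{1/4}$. This proves the lemma with $c=\ep/4$.
\end{proof}

\begin{lemma}\label{lem:times}
There are $t_n\to\infty$ such that $\sup_{t\ge0}\|e^{it\Delta}u(t_n)\|_4\to0$.
\end{lemma}

\begin{proof}
Take $r>\max\{4,8/c\}$, and define $r_1\in(4,8)$ by $2/r_1=1/2-1/r$. By \eqref{eq:V} and the Gagliardo--Nirenberg inequality,
\[
\|F(u)\|_{r'}\ls\|u\|_{r_1}^2\ls\|u\|_4^{8/r_1}\ls\|u\|_4.
\]
For $t\ge0$ and $\tau>0$, Duhamel's formula and the dispersive estimate give
\[
\|e^{it\Delta}u(\tau)\|_r\ls\|e^{i(t+\tau)\Delta}\phi\|_r+D(\tau),\qquad D(\tau):=\int_0^\tau(\tau-t')^{-1+2/r}\|u(t')\|_4\,dt'.
\]
The first term tends to $0$ as $\tau\to\infty$, uniformly in $t\ge0$, by the density of Schwartz functions in $H^1$. By Lemma \ref{lem:Morawetz},
\[
\frac1T\int_{T/2}^TD(\tau)\,d\tau\ls T^{2/r-1}\int_0^T\|u(t')\|_4\,dt'\ls T^{2/r-c/4}\to0.
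\]
So $D(t_n)\to0$ for some $t_n\to\infty$. Interpolating between $L^r$ and $L^2$ finishes the proof.
\end{proof}

\subsection{Approximation by the cubic equation}
We compare $u$ with solutions of
\begin{equation}\label{eq:cubic}
i\pl_tz+\Delta z=\beta|z|^2z.
\end{equation}
Two further known results are needed.
\begin{itemize}
\item \emph{Dodson's theorems} \cite{Dodson15,Dodson16}. If $\beta m>-m_*$, then for data of mass at most $m$ the solution of \eqref{eq:cubic} is global and satisfies $\|z\|_{L^4(\R\times\R^2)}\le C(\beta,m)$.
\item \emph{Tao's bilinear restriction theorem} \cite[Theorem 1.1]{Tao}. Let $K_1,K_2\subset\R^2$ be disjoint compact sets, and let $r>5/3$. If $\supp\widehat{f_j}\subset K_j$, then
\[
\|e^{it\Delta}f_1\,e^{it\Delta}f_2\|_{L^r(\R\times\R^2)}\le C(K_1,K_2,r)\|f_1\|_2\|f_2\|_2.
\]
\end{itemize}

\begin{lemma}\label{lem:error}
Let $z_n$ be solutions of \eqref{eq:cubic} on $[0,\infty)$ which are bounded in $L^\infty_tH^1\cap L^4_{t,x}$. If $\sup_{t\ge0}\|e^{it\Delta}z_n(0)\|_4\to0$, then $\|P|z_n|^2\|_{L^2([0,\infty)\times\R^2)}\to0$.
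\end{lemma}

\begin{proof}
By the Strichartz estimates, $z_n$ is bounded in $S$ on $[0,\infty)$.

\step{Step 1: Convergence to zero in $L^8_tL^4_x$.}
Interpolation with $L^4_{t,x}$ shows that $e^{it\Delta}z_n(0)\to0$ in $L^8_tL^4_x$. The dispersive estimate and the Hardy--Littlewood--Sobolev inequality give
\[
\Big\|\int_0^te^{i(t-t')\Delta}g(t')\,dt'\Big\|_{L^8_tL^4_x}\ls\|g\|_{L^{8/5}_tL^{4/3}_x}.
\]
Split $[0,\infty)$ into a bounded number of consecutive intervals on which $\|z_n\|_{L^4_{t,x}}\le\eta$. Let $\alpha_j<\infty$ be the $L^8_tL^4_x$ norm of $z_n$ on the $j$th interval. Then
\[
\alpha_j\le o(1)+C\eta^2\sum_{j'\le j}\alpha_{j'}.
\]
For small fixed $\eta$, induction on $j$ gives $\|z_n\|_{L^8_tL^4_x}\to0$.

\step{Step 2: Reduction to bounded frequencies.}
Apply Theorem \ref{th:density} with $p=0$ on the compact subintervals of these intervals. For $\lambda\ge1$, we obtain
\[
\|(1-\Pi_{\le N})z_n\|_{L^4_{t,x}}\ls N^{-11/20},\qquad\|\one_{|D|\ge\lambda}P|z_n|^2\|_{L^2_{t,x}}\ls\lambda^{-1/20}.
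\]
Also, $\|\one_{|D|\le1/\lambda}P|z_n|^2\|_{L^2_{t,x}}\ls\lambda^{-1}$. It therefore suffices to prove, for fixed $N$ and $\lambda$, that
\begin{equation}\label{eq:middle}
\big\|\one_{|D|\ge1/\lambda}|\Pi_{\le N}z_n|^2\big\|_{L^2_{t,x}}\to0.
\end{equation}

\step{Step 3: Proof of \eqref{eq:middle}.}
Use a finite smooth partition of unity to write $\Pi_{\le N}z_n=\sum_jz_n^j$. Here $z_n^j$ has Fourier support in a fixed compact set $K_j$ of diameter less than $1/(4\lambda)$. If $K_j$ meets $K_k$, then $z_n^j\ov{z_n^k}$ does not contribute to \eqref{eq:middle}.

Otherwise we apply Tao's theorem with $r=7/4$. The forcing term $|z_n|^2z_n$ is bounded in $L^1_tL^2_x$, since $S\subset L^3_tL^6_x$. So Duhamel's formula and Minkowski's inequality show that $z_n^j\ov{z_n^k}$ is bounded in $L^{7/4}_{t,x}$. By Step 1 and Bernstein's inequality, $z_n^j\to0$ in $L^8_{t,x}$. Hence $z_n^j\ov{z_n^k}\to0$ in $L^4_{t,x}$. Interpolation gives convergence to zero in $L^2_{t,x}$.
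\end{proof}

\subsection{Scattering}
\begin{proof}[Proof of Theorem \ref{th:scattering} $(i)$]
By time reversal, it is enough to consider $t\to+\infty$.

\step{Step 1: The global $L^4$ bound.}
Take $t_n$ from Lemma \ref{lem:times}, and put $u_n(t):=u(t_n+t)$. Let $z_n$ solve \eqref{eq:cubic} with $z_n(0)=u(t_n)$. By \eqref{eq:coercive} and energy conservation, $u_n$ and $z_n$ are bounded in $L^\infty_tH^1$ by some $M$. By Dodson's theorems, $z_n$ is bounded in $L^4_{t,x}$. Lemma \ref{lem:error} shows that
\[
\err_n:=(P|z_n|^2)z_n\to0\qquad\text{in }L^{4/3}([0,\infty)\times\R^2).
\]
Let $\eta_0$ be given by Theorem \ref{th:difference}. Split $[0,\infty)$ into a bounded number of intervals $[\tau_j,\tau_{j+1})$ on which $\|z_n\|_{L^4_{t,x}}\le\eta_0/2$.

Suppose that $\|(u_n-z_n)(\tau_j)\|_2=o(1)$, as is true on the first interval. Let $t\in[\tau_j,\tau_{j+1})$. As long as $\|u_n\|_{L^4([\tau_j,t]\times\R^2)}\le\eta_0$, the estimate \eqref{eq:difference} gives $\|u_n-z_n\|_S=o(1)$ on $[\tau_j,t]$, uniformly in $t$. This improves the bound on $u_n$ to $\eta_0/2+o(1)$. By continuity, for large $n$ both bounds hold on the whole interval. Induction on $j$ shows that $u\in L^4([0,\infty)\times\R^2)$.

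\step{Step 2: Convergence in $H^1$.}
Put $\eta(T):=\|u\|_{L^4([T,\infty)\times\R^2)}$, which tends to $0$. For large $T$, Theorem \ref{th:density} gives $u\in S$ on $[T,\infty)$. Then $F(u)\in L^{8/5}_tL^{8/7}_x$ there. Hence $e^{-it\Delta}u(t)$ converges in $L^2$ to some $\phi_+$.

Next, apply \eqref{eq:tail} to $u$ and its translate $u(t,x+he_j)$ on compact intervals starting at $T$. Divide by $h^2$ and let $h\to0$. Then let $N\to\infty$. We find
\[
\limsup_{N\to\infty}\ \sup_{t\ge T}\|\one_{|D|\ge N}\nabla u(t)\|_2^2\ls\eta(T).
\]
Together with the convergence in $L^2$, this gives
\[
\limsup_{t,t'\to\infty}\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{H^1}^2\ls\eta(T)
\]
for every large $T$. Therefore $e^{-it\Delta}u(t)\to\phi_+$ in $H^1$.
\end{proof}

\end{document}
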